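\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}

\newcommand{\chiDP}{\chi_{\mathrm{DP}}}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1:} {\it #2}}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{\bf On Immersions and DP-Coloring of Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chromatic number linear in $t$ forces a graph to contain an immersion of $K_t$. For digraphs, colored so that no directed cycle is monochromatic, the degree conditions behind this fact fail, and the best available bound was quadratic. In this paper we prove the linear bound for digraphs, even for DP-colorings: every digraph without an immersion of the complete digraph of order $t$ has DP-chromatic number at most $1600t$. This is best possible up to the constant. The proof symmetrizes a cover, as Bang-Jensen, Bellitto, Schweser and Stiebitz did for bidirected graphs, and supplies the missing opposite arcs by paths in an Eulerian subdigraph. We also show that every Eulerian digraph of minimum out-degree at least $96t$ contains such an immersion. This gives a short proof, with an explicit constant, of a theorem of Gir\~ao and Letzter.
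\end{abstract}

\section{Introduction}

A graph contains an immersion of $K_t$ if it has $t$ vertices that are joined in pairs by edge-disjoint paths. In analogy with Hadwiger's conjecture, Lescure and Meyniel \cite{LM} and Abu-Khzam and Langston \cite{AL} conjectured that every graph of chromatic number at least $t$ contains such an immersion. The first linear bound came from the following theorem \cite{DDFMMS}.

\begin{theorem}[DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide 2014]\label{thm:graphs}
Every simple graph of minimum degree at least $200t$ contains an immersion of $K_t$.
\end{theorem}

The constant was later lowered by Dvo\v{r}\'ak and Yepremyan \cite{DY} and by Gauthier, Le and Wollan \cite{GLW}.

The chromatic number $\chi(D)$ of a digraph $D$, introduced by Neumann-Lara \cite{NL}, is the least number of acyclic sets that partition $V(D)$. It is natural to ask how large $\chi(D)$ must be to force a copy of the complete digraph $D(K_t)$ under each of the usual containment relations. The study of subdivisions was begun by Aboulker et al.\ \cite{ACHLMT}. For strong minors, M\'esz\'aros and Steiner \cite{MS} showed that the directed problem is within a factor of two of the undirected one. For immersions, a quadratic bound follows from two classical facts. Every $(k+1)$-critical digraph is $k$-arc-strong \cite{NL}, and in a $k$-arc-strong digraph any $k$ ordered pairs of vertices can be joined by arc-disjoint paths \cite{Sh}. Hence $\chi(D)>t(t-1)$ forces an immersion of $D(K_t)$. We are not aware of any better bound, nor of any earlier bound for list-colorings. The problem we consider is whether a linear bound holds, as it does for graphs.

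Theorem~\ref{thm:graphs} does not carry over. DeVos, McDonald, Mohar and Scheide \cite{DMMS} constructed digraphs of arbitrarily large minimum in- and out-degree with no immersion of $D(K_3)$, and Bria\'nski, Hatzel, Okrasa and Pilipczuk \cite{BHOP} recently pointed out that it is unclear what structure to expect when $D(K_t)$ is excluded as an immersion. Eulerian digraphs behave better. For them, minimum out-degree $t(t-1)$ suffices \cite{DMMS}, and Gir\~ao and Letzter \cite{GL} used sublinear expanders to prove the following.

\begin{theorem}[Gir\~ao and Letzter 2024]\label{thm:GL}
There is a constant $c$ such that every Eulerian digraph of minimum out-degree at least $ct$ contains an immersion of $D(K_t)$.
\end{theorem}

DP-coloring, due to Dvo\v{r}\'ak and Postle \cite{DP}, generalizes list-coloring. It was extended to digraphs by Bang-Jensen, Bellitto, Schweser and Stiebitz \cite{BBSS}. They showed that a bidirected graph has the same DP-chromatic number as its underlying graph, by making a cover symmetric one vertex at a time. In Section~\ref{sec:main} we apply this symmetrization to arbitrary digraphs, in an order for which the new opposite arcs can be replaced by paths. Our main result (Theorem~\ref{thm:main}) is that a digraph with no immersion of $D(K_t)$ has DP-chromatic number at most $1600t$. This settles the above problem for colorings, list-colorings and DP-colorings at once. We do not use Theorem~\ref{thm:GL}. Instead we prove it with $c=96$ (Theorem~\ref{thm:eulerian}) and extend it to Eulerian digraphs that merely have a dense subdigraph (Theorem~\ref{thm:dense}).

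\section{Basic Terminology}

Undefined terms are as in \cite{BG}. Throughout, $t$ is a positive integer. A \textbf{multidigraph} $Q$ is finite and may have loops and parallel arcs. We write $V(Q)$ and $A(Q)$ for its vertex set and arc set, $|Q|$ for its order, and $\mu_Q(x,y)$ for the number of arcs from $x$ to $y$, called the \textbf{multiplicity} of $xy$. A \textbf{digraph} is a multidigraph with no loops and with all multiplicities at most one; opposite arcs are allowed. For a graph $G$, the \textbf{bidirected graph} $D(G)$ has the two arcs $xy$ and $yx$ for each edge $xy$ of $G$.

A loop contributes one to the out-degree $d_Q^+$ and one to the in-degree $d_Q^-$ of its vertex. We call $Q$ \textbf{Eulerian} if $d_Q^+(v)=d_Q^-(v)$ for all $v$; connectivity is not required. The arc set of an Eulerian multidigraph can be partitioned into directed cycles. If all in- and out-degrees equal $r$, then $Q$ is \textbf{$r$-regular}.

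An \textbf{immersion} of a digraph $F$ in $Q$ consists of an injective map $f:V(F)\to V(Q)$ and pairwise arc-disjoint directed paths in $Q$, one from $f(x)$ to $f(y)$ for each arc $xy$ of $F$. A multidigraph $Q'$ is a \textbf{reduction} of $Q$ if $V(Q')\subseteq V(Q)$ and the arcs of $Q'$ can be represented by pairwise arc-disjoint directed trails of $Q$, each with the same initial and terminal vertex as its arc. A reduction of a reduction of $Q$ is a reduction of $Q$. Since a trail between distinct vertices can be shortened to a path, $Q$ contains an immersion of $F$ whenever one of its reductions does.

To \textbf{split off} a pair of arcs $xv,vy$ with $x,y\neq v$ is to delete both and add a new arc $xy$, which is a loop if $x=y$. The result is a reduction. The in- and out-degree of $v$ drop by one and all other degrees are unchanged.

A graph is \textbf{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$. For a positive integer $k$, repeatedly deleting vertices of degree less than $k$ shows the following.
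\begin{equation}\label{eq:core}
\begin{gathered}
\text{A non-empty graph $G$ with at least $k|G|$ edges has}\\
\text{a non-empty subgraph of minimum degree at least $k$.}
\end{gathered}
\end{equation}

\section{Immersions and DP-Colorings}\label{sec:main}

\subsection{Symmetrizing a Cover}

We use the definitions of \cite{BBSS}. A \textbf{cover} $(X,H)$ of a digraph $D$ consists of pairwise disjoint sets $X_v$, for $v\in V(D)$, and a digraph $H$ on their union. The arc set of $H$ is the union of matchings $M_{uv}$, one for each arc $uv$ of $D$, where the arcs of $M_{uv}$ go from $X_u$ to $X_v$. A \textbf{transversal} is a set $T\subseteq V(H)$ with exactly one vertex in each $X_v$. The \textbf{DP-chromatic number} $\chiDP(D)$ is the least $k$ such that every cover with $|X_v|\geq k$ for all $v$ has a transversal $T$ for which $H[T]$ is acyclic. For a graph the matchings are undirected and $T$ has to be independent. Greedy coloring shows that $\chiDP(G)\leq k+1$ for every $k$-degenerate graph $G$. If $\chi_\ell$ denotes the list-chromatic number, then $\chi(D)\leq\chi_\ell(D)\leq\chiDP(D)$, see \cite{BBSS}.

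The proof of \cite[Theorem~3]{BBSS} treats the vertices $v$ of a bidirected graph one after the other, and replaces each matching that enters $X_v$ by the opposite of the corresponding matching that leaves $X_v$. In the end only one matching of each digon survives, and the order of the vertices decides which. The same can be done in any digraph. Given a linear ordering $\prec$ of $V(D)$, call an arc $uv$ \textbf{backward} if $v\prec u$. The \textbf{backedge graph} $G_\prec$ has vertex set $V(D)$ and an edge $uv$ for each backward arc $uv$. For ordinary colorings, the next inequality is folklore.

\begin{proposition}\label{prop:sym}
For every digraph $D$ and every linear ordering $\prec$ of $V(D)$, we have $\chiDP(D)\leq\chiDP(G_\prec)$.
\end{proposition}

\begin{proof}
Let $(X,H)$ be a cover of $D$ with $|X_v|\geq\chiDP(G_\prec)$ for all $v$. Keep the matchings of the backward arcs, forget their directions, and discard the other matchings. This gives a cover of $G_\prec$, which has an independent transversal $T$. Every arc of $H[T]$ goes from a set $X_u$ to a set $X_v$ with $u\prec v$. So $H[T]$ is acyclic.
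\end{proof}

If $D$ is not bidirected, then $D(G_\prec)$ may have arcs that $D$ lacks, and an immersion in $G_\prec$ need not give one in $D$. However, we are free to choose the ordering.

\begin{proposition}\label{prop:order}
Every digraph $D$ has an Eulerian spanning subdigraph $D_0$ and a linear ordering of $V(D)$ such that all backward arcs belong to $D_0$.
\end{proposition}

\begin{proof}
Let $A(D_0)$ be the union of a maximal family of arc-disjoint directed cycles. Then $D-A(D_0)$ is acyclic, so it has an ordering with no backward arcs.
\end{proof}

Our goal is the following theorem.

\begin{theorem}\label{thm:main}
Let $D$ be a digraph that contains no immersion of $D(K_t)$. Then $V(D)$ has a linear ordering whose backedge graph is $(1600t-1)$-degenerate. In particular, $\chiDP(D)\leq 1600t$.
\end{theorem}

\subsection{Return Paths}

In an Eulerian multidigraph, every set of arcs is balanced by paths that lead from its heads back to its tails. We cannot prescribe which head is joined to which tail. The following extension of Galvin's theorem \cite{Ga} shows that this does not matter; it is proved in \cite{BKW}.

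\begin{theorem}[Borodin, Kostochka and Woodall 1997]\label{thm:BKW}
Let $R$ be a bipartite multigraph in which every edge $xy$ has a list of at least $\max\{d_R(x),d_R(y)\}$ colors. Then $R$ has a proper edge coloring from these lists.
\end{theorem}

Let $Q$ be a multidigraph and let $U,W\subseteq V(Q)$ be non-empty sets, not necessarily disjoint. A \textbf{pattern} from $U$ to $W$ is a simple bipartite graph $P$ with two disjoint classes $\{u^+ \mid u\in U\}$ and $\{w^-\mid w\in W\}$ such that, for every edge $u^+w^-$, either $u=w$ or $\mu_Q(u,w)\geq1$.

\begin{proposition}\label{prop:return}
Let $Q$ be an Eulerian multidigraph, let $P$ be a pattern from $U$ to $W$, and let $\delta$ and $m$ be positive integers. Suppose that $d_P(w^-)\geq\delta$ for all $w\in W$ and $d_P(u^+)\leq m\delta$ for all $u\in U$. Then $Q$ has a loopless Eulerian reduction $Q'$ with vertex set $U$ such that all multiplicities in $Q'$ are at most $m$ and $d_{Q'}^+(u)\geq d_P(u^+)-m$ for all $u\in U$.
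\end{proposition}

\begin{proof}
For every edge $u^+w^-$ of $P$ with $u\neq w$, select one arc $uw$ of $Q$. Delete the selected arcs. Then add a new vertex $z$, together with $d_P(u^+)$ arcs from $u$ to $z$ for each $u\in U$ and $d_P(w^-)$ arcs from $z$ to $w$ for each $w\in W$. The result is Eulerian, so we can partition its arcs into directed cycles. Removing $z$ from a cycle through $z$ leaves a directed path, possibly of length zero, from a vertex of $W$ to a vertex of $U$. We call these the \textbf{return paths}. They are pairwise arc-disjoint and contain no selected arc. Exactly $d_P(w^-)$ of them start at $w$, and exactly $d_P(u^+)$ of them end at $u$.

We construct a bipartite multigraph $R$. One class is $\{w^-\mid w\in W\}$, and the other consists of $m$ copies of each vertex of $U$. A return path from $w$ to $u$ is represented by an edge between $w^-$ and one of the copies of $u$. As $d_P(u^+)\leq m\delta$, we can distribute these edges so that every copy has degree at most $\delta$. Give each edge at $w^-$ the list
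$$L_w=\{u\in U\mid u^+w^-\in E(P)\}.$$
Since $|L_w|=d_P(w^-)=d_R(w^-)\geq\delta$, Theorem~\ref{thm:BKW} yields a proper edge coloring of $R$ from these lists. Each color of $L_w$ appears exactly once at $w^-$.

Consider a return path from $w$ to $u'$ whose edge has color $u$. If $u\neq w$, put the selected arc $uw$ in front of it. In either case we have a trail from $u$ to $u'$. Each selected arc is used once, so these trails are pairwise arc-disjoint. Every $u\in U$ is the initial vertex of $d_P(u^+)$ trails and the terminal vertex of the same number. For any $u,u'\in U$, at most $m$ trails go from $u$ to $u'$, because the color $u$ appears at most once at each copy of $u'$. In particular, at most $m$ trails start and end at $u$. Let $Q'$ have an arc $uu'$ for each trail from $u$ to $u'$ with $u\neq u'$. Then $Q'$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:biclique}
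Let $Q$ be an Eulerian multidigraph and let $U,W\subseteq V(Q)$ satisfy $|U|,|W|\geq t$. If $\mu_Q(u,w)\geq1$ for all $u\in U$ and $w\in W$ with $u\neq w$, then $Q$ contains an immersion of $D(K_t)$.
\end{corollary}

\begin{proof}
We may assume that $|U|=|W|=t$. Apply Proposition~\ref{prop:return} to the complete bipartite pattern, with $\delta=t$ and $m=1$. The reduction $Q'$ is a digraph of order $t$ with minimum out-degree at least $t-1$, so it is complete.
\end{proof}

\subsection{Eulerian Digraphs of Large Degree}

We now split off vertices until Corollary~\ref{cor:biclique} applies. The plan of splitting off vertices until a dense bipartite subgraph appears comes from the proofs for graphs in \cite{DDFMMS,DY}. Parallel arcs cannot always be avoided in this process. We allow them and control their number by a weight, which drops when one of their ends is removed.

The \textbf{weight} $\Phi(Q)$ of a multidigraph $Q$ is the sum of the following contributions.
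\begin{itemize}
\item For each ordered pair $(x,y)$ of distinct vertices, the first arc from $x$ to $y$ contributes $0$, the second contributes $1$, and every further one contributes $4$.
\item A vertex with $\ell\geq1$ loops contributes $24t+4\ell$.
\end{itemize}
Thus digraphs have weight zero. Deleting an arc never increases the weight, and adding an arc that is not a loop increases it by at most $4$.

\begin{proposition}\label{prop:light}
Let $r=96t$ and let $Q$ be a non-empty $r$-regular multidigraph with $\Phi(Q)\leq16t|Q|$. Then $Q$ contains an immersion of $D(K_t)$.
\end{proposition}

\begin{proof}
Let $Q$ be a counterexample of minimum order $n$. A single vertex with $r$ loops has weight more than $16t$, so $n\geq2$. No reduction of $Q$ contains an immersion of $D(K_t)$. It therefore suffices to find an $r$-regular reduction $Q'$ of order $n-1$ with $\Phi(Q')\leq16t(n-1)$.

For a vertex $v$, put $\Phi(v)=\Phi(Q)-\Phi(Q-v)$. If $Q$ has a loop, let $v$ be a vertex with a loop. Otherwise choose $v$ with $\Phi(v)$ maximum. The \textbf{in-surplus} and the \textbf{out-surplus} of $v$ are
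$$\sum_{x\neq v}\max\{\mu(x,v)-2,0\}\qquad\text{and}\qquad\sum_{y\neq v}\max\{\mu(v,y)-2,0\}.$$
Let $s$ be the sum of these two numbers in $Q$, and let $\ell$ be the number of loops at $v$. Let $h$ be the number of ordered pairs of the form $(x,v)$ or $(v,x)$, with $x\neq v$, that have multiplicity at least two in $Q$. Then
\begin{equation}\label{eq:phiv}
\Phi(v)=\begin{cases}h+4s&\text{if }\ell=0,\\ h+4s+4\ell+24t&\text{if }\ell\geq1.\end{cases}
\end{equation}

We delete the loops at $v$ and split off the remaining arcs at $v$ in $r-\ell$ pairs. This is done in three rounds, in which $\mu$ always refers to the current multidigraph. That multidigraph is an Eulerian reduction of $Q$ in which all vertices other than $v$ have in- and out-degree $r$. The \textbf{cost} of a new arc is the amount by which it increases the weight of the part outside $v$.

\begin{description}
\item[Round 1.] As long as possible, split off a pair $xv,vy$ such that $x\neq y$, $\mu(x,y)\leq1$, and $\max\{\mu(x,v),\mu(v,y)\}\geq3$.
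\item[Round 2.] As long as possible, split off a pair $xv,vy$ such that $x\neq y$ and $\mu(x,y)=0$.
\item[Round 3.] As long as possible, split off a pair $xv,vy$ with $x\neq y$. If arcs at $v$ remain, they all join $v$ to a single vertex $z$. Split them off to form loops at $z$.
\end{description}
Finally, delete $v$ and call the result $Q'$. It is an $r$-regular reduction of $Q$ of order $n-1$.

Let $a$ be the number of pairs split off in Round 1, and let $p$ and $q$ be the in-surplus and the out-surplus of $v$ at the end of that round. Each of the $a$ steps lowers at least one surplus, and hence
\begin{equation}\label{eq:surplus}
a+p+q\leq s.
\end{equation}
By reversing all arcs if necessary, we may assume that $p\geq q$. A new arc costs at most $1$ in Round 1 and nothing in Round 2. In Round 3 it costs at most $4$, apart from a single extra cost of at most $24t$ if loops are created.

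\begin{claim}\label{cl:rest}
At most $2(t-1)+p$ pairs are split off in Round 3.
\end{claim}

\begin{claimproof}
Let $U$ and $W$ be the sets of in-neighbors and out-neighbors of $v$ at the end of Round 2. At that time $\mu(x,y)\geq1$ for all $x\in U$ and $y\in W$ with $x\neq y$. By Corollary~\ref{cor:biclique}, we have $|U|\leq t-1$ or $|W|\leq t-1$. The surpluses do not grow in Round 2. So the number of remaining pairs is at most $2|U|+p$ and at most $2|W|+q$. As $q\leq p$, the claim follows.
\end{claimproof}

\begin{claim}\label{cl:stuck}
If $p>0$, then $a+h+\ell+q>r/2$.
\end{claim}

\begin{claimproof}
Consider the end of Round 1. Since $p>0$, some vertex $x$ has $\mu(x,v)\geq3$. Since the round has ended, $\mu(x,y)\geq2$ for every out-neighbor $y\neq x$ of $v$. The out-degree of $x$ is $r$, so there are at most $(r-3)/2$ such vertices $y$. Allowing for $x$ itself, $v$ has at most $(r-1)/2$ out-neighbors. At most $h$ of them receive two or more arcs from $v$, and the out-surplus is $q$. Counting the arcs that leave $v$, we get
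$$r-\ell-a\leq\frac{r-1}{2}+h+q,$$
which proves the claim.
\end{claimproof}

There are now two cases.

\case{1}{$a+h+\ell+q\geq r/2$.} By Claim~\ref{cl:rest}, the total cost of the new arcs is at most $a+4p+8(t-1)+24t$. Together with \eqref{eq:phiv} and \eqref{eq:surplus}, this gives
\begin{align*}
\Phi(Q')&\leq\Phi(Q)-(h+4s+4\ell)+a+4p+32t\\
&\leq\Phi(Q)-(h+3a+4q+4\ell)+32t\\
&\leq16tn-48t+32t=16t(n-1),
\end{align*}
as required.

\case{2}{$a+h+\ell+q<r/2$.} By Claim~\ref{cl:stuck}, we have $p=q=0$. So after Round 1 all arcs at $v$ have multiplicity at most two. Let $j$ be the number of loops created in Round 3; then $j\leq2$.

If $j\geq1$, we change the pairing so as to avoid these loops. Let $z$ be their vertex. Rounds 2 and 3 create $r-\ell-a>48$ arcs, of which at most two have tail $z$ and at most two have head $z$. Hence we can assign to each new loop its own new arc $xy$ with $x,y\neq z$. Replace the pairs $zv,vz$ and $xv,vy$ by the pairs $zv,vy$ and $xv,vz$. This removes the loop and the arc $xy$, and adds the arcs $zy$ and $xz$, which are not loops. We keep the name $Q'$ for the result, which is still an $r$-regular reduction of order $n-1$.

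By Claim~\ref{cl:rest}, the new non-loop arcs of the original pairing cost at most $a+4(2(t-1)-j)$, and the changes add at most $8j$. As $j\leq2$ and $a\leq s$, we obtain
\begin{equation}\label{eq:cheap}
\Phi(Q')\leq\Phi(Q-v)+a+8(t-1)+4j\leq\Phi(Q)-\Phi(v)+s+8t.
\end{equation}
If $\ell\geq1$, then $\Phi(v)\geq s+24t$ by \eqref{eq:phiv}, and so $\Phi(Q')\leq\Phi(Q)-16t\leq16t(n-1)$.

If $\ell=0$, then $Q$ has no loops at all. Hence $\sum_{u\in V(Q)}\Phi(u)=2\Phi(Q)$, and the choice of $v$ gives $\Phi(v)\geq2\Phi(Q)/n$. Moreover, $s\leq\Phi(v)/4$ by \eqref{eq:phiv}. Since $n\geq2$, it follows from \eqref{eq:cheap} that
$$\Phi(Q')\leq\Big(1-\frac{3}{2n}\Big)\Phi(Q)+8t\leq16tn-24t+8t=16t(n-1).$$

In both cases $Q'$ is a smaller counterexample, which is impossible.
\end{proof}

\begin{theorem}\label{thm:eulerian}
Every non-empty Eulerian digraph of minimum out-degree at least $96t$ contains an immersion of $D(K_t)$.
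\end{theorem}

\begin{proof}
Suppose not, and let $D$ be a counterexample with as few arcs as possible. As $\Phi(D)=0$, Proposition~\ref{prop:light} shows that $D$ is not $96t$-regular. Let $v$ have out-degree more than $96t$. By Corollary~\ref{cor:biclique}, there are an in-neighbor $x$ and an out-neighbor $y$ of $v$ such that $x\neq y$ and $xy\notin A(D)$. Splitting off $xv,vy$ gives a counterexample with fewer arcs, a contradiction.
\end{proof}

The backedge graph only tells us that an Eulerian digraph has a dense part, and this part need not be Eulerian. A second application of Proposition~\ref{prop:return} deals with this.

\begin{theorem}\label{thm:dense}
Let $D$ be an Eulerian digraph. If some non-empty set $S\subseteq V(D)$ satisfies $|A(D[S])|\geq800t|S|$, then $D$ contains an immersion of $D(K_t)$.
\end{theorem}

\begin{proof}
Put $\delta=200t$. Let $P_0$ be the pattern from $S$ to $S$ with an edge $u^+w^-$ for each arc $uw$ of $D[S]$. It has $2|S|$ vertices and at least $4\delta|S|$ edges. By \eqref{eq:core}, it contains a pattern $P_1$, say from $U_1$ to $W_1$, of minimum degree at least $2\delta$. By reversing all arcs of $D$ if necessary, we may assume that $|U_1|\geq|W_1|$.

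Keep exactly $2\delta$ edges of $P_1$ at each vertex $u^+$. This leaves $2\delta|U_1|\geq\delta(|U_1|+|W_1|)$ edges. By \eqref{eq:core} again, we obtain a pattern $P$ of minimum degree at least $\delta$ in which every vertex $u^+$ has degree at most $2\delta$. Proposition~\ref{prop:return} with $m=2$ now gives a non-empty loopless Eulerian reduction $Q$ of $D$ with multiplicities at most two and minimum out-degree at least $\delta-2\geq192t$.

Let $D_1$ be the digraph obtained from $Q$ by keeping one arc of each parallel class. Sending $\mu_Q(x,y)/2$ units along every arc $xy$ defines a circulation in $D_1$. Its values lie in $[0,1]$, and at least $96t$ units pass through each vertex. Replace each vertex by an arc with lower bound $96t$ and apply the integrality theorem for circulations (see \cite{BG}). We get a circulation in $D_1$ with values in $\{0,1\}$ in which again at least $96t$ units pass through each vertex. The arcs of value $1$ form an Eulerian digraph of minimum out-degree at least $96t$. This digraph is a reduction of $D$, so the result follows from Theorem~\ref{thm:eulerian}.
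\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We repeat the statement before proving it.

\begin{restated}
Let $D$ be a digraph that contains no immersion of $D(K_t)$. Then $V(D)$ has a linear ordering whose backedge graph is $(1600t-1)$-degenerate. In particular, $\chiDP(D)\leq 1600t$.
\end{restated}

\begin{proof}
Choose $D_0$ and $\prec$ as in Proposition~\ref{prop:order}, and let $S\subseteq V(D)$ be non-empty. The edges of $G_\prec[S]$ come from distinct arcs of $D_0[S]$. As $D_0$ is Eulerian and contains no immersion of $D(K_t)$, Theorem~\ref{thm:dense} gives
\begin{equation}\label{eq:sparse}
|E(G_\prec[S])|\leq|A(D_0[S])|<800t|S|.
\end{equation}
So $G_\prec[S]$ has a vertex of degree at most $1600t-1$. Hence $G_\prec$ is $(1600t-1)$-degenerate, and Proposition~\ref{prop:sym} yields $\chiDP(D)\leq\chiDP(G_\prec)\leq1600t$.
\end{proof}

\section{Concluding Remarks}

For $t\geq2$, the digraph $D(K_{t-1})$ has chromatic number $t-1$ and too few vertices to contain an immersion of $D(K_t)$. Together with Theorem~\ref{thm:main}, this determines the order of growth for all three coloring parameters.

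\begin{corollary}
Let $t\geq2$. Over all digraphs with no immersion of $D(K_t)$, the maximum of each of $\chi$, $\chi_\ell$ and $\chiDP$ lies between $t-1$ and $1600t$.
\end{corollary}

A large number of arcs does not force an immersion, as transitive tournaments show. A large number of arcs that must be deleted to destroy all directed cycles does. Indeed, deleting the backward arcs leaves an acyclic digraph, so \eqref{eq:sparse} with $S=V(D)$ gives the following.

\begin{corollary}
Every non-empty digraph $D$ with no immersion of $D(K_t)$ can be made acyclic by deleting fewer than $800t|D|$ arcs.
\end{corollary}

This is also tight up to the constant, since a disjoint union of copies of $D(K_{t-1})$ requires $(t-2)|D|/2$ deletions.

By Theorem~\ref{thm:dense}, the minimum out-degree in Theorem~\ref{thm:GL} can be replaced by the average out-degree. For graphs this step is immediate, but for Eulerian digraphs it is not. Huang, Ma, Shapira, Sudakov and Yuster \cite{HMSSY} showed that an Eulerian digraph with $n$ vertices and $m$ arcs is only guaranteed an Eulerian subdigraph of minimum degree of order $m^2/n^3$.

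We have not tried to optimize the constants, and our method does not come close to the exact directed analogue of the conjecture in \cite{AL,LM}. It asks whether $\chi(D)\geq t$ always forces an immersion of $D(K_t)$. Nor do we settle the conjecture in \cite{BHOP} that a large minimum cycle-degree forces such an immersion.

Finally, an immersion is \textbf{strong} if no path has one of the vertices $f(x)$ as an inner vertex. Our immersions need not be strong, and Theorem~\ref{thm:dense} is false for strong immersions. To see this, take vertices $w_1,\ldots,w_k,u_1,\ldots,u_k$ and all arcs $u_iw_j$. For $1\leq i<k$, add $ik$ paths from $w_i$ to $w_{i+1}$ and $(k-i)k$ paths from $u_i$ to $u_{i+1}$. Add also $k^2$ paths from $w_k$ to $u_1$. All these paths have length two and new middle vertices. The resulting digraph is Eulerian and has $2k$ vertices that span $k^2$ arcs. In an immersion of $D(K_3)$, two of the three vertices $f(x)$ would be of the form $u_i,u_j$ or $w_i,w_j$ with $i<j$, and we may choose them with $j-i$ minimum. Then the path from the third vertex to $u_j$ passes through $u_i$, or the path from $w_i$ to the third vertex passes through $w_j$. So the immersion is not strong. It would be interesting to know whether a DP-chromatic number linear in $t$ nevertheless forces a strong immersion of $D(K_t)$.

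\begin{thebibliography}{99}

\bibitem{ACHLMT} P.~Aboulker, N.~Cohen, F.~Havet, W.~Lochet, P.~F.~S.~Moura and S.~Thomass\'e, Subdivisions in digraphs of large out-degree or large dichromatic number, \emph{Electron. J. Combin.} 26(3) (2019), P3.19.

\bibitem{AL} F.~N.~Abu-Khzam and M.~A.~Langston, Graph coloring and the immersion order, in: \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697, Springer, 2003, 394--403.

\bibitem{BBSS} J.~Bang-Jensen, T.~Bellitto, T.~Schweser and M.~Stiebitz, On DP-coloring of digraphs, \emph{J. Graph Theory} 95 (2020), 76--98. Theorem numbers refer to the arXiv version.

\bibitem{BG} J.~Bang-Jensen and G.~Gutin, \emph{Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.

\bibitem{BKW} O.~V.~Borodin, A.~V.~Kostochka and D.~R.~Woodall, List edge and list total colourings of multigraphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 184--204.

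\bibitem{BHOP} M.~Bria\'nski, M.~Hatzel, K.~Okrasa and M.~Pilipczuk, Potatoes and onions, arXiv:2610.20391 (2026).

\bibitem{DDFMMS} M.~DeVos, Z.~Dvo\v{r}\'ak, J.~Fox, J.~McDonald, B.~Mohar and D.~Scheide, A minimum degree condition forcing complete graph immersion, \emph{Combinatorica} 34 (2014), 279--298.

\bibitem{DMMS} M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide, Immersing complete digraphs, \emph{European J. Combin.} 33 (2012), 1294--1302.

\bibitem{DP} Z.~Dvo\v{r}\'ak and L.~Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{DY} Z.~Dvo\v{r}\'ak and L.~Yepremyan, Complete graph immersions and minimum degree, \emph{J. Graph Theory} 88 (2018), 211--221.

\bibitem{Ga} F.~Galvin, The list chromatic index of a bipartite multigraph, \emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

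\bibitem{GLW} G.~Gauthier, T.-N.~Le and P.~Wollan, Forcing clique immersions through chromatic number, \emph{European J. Combin.} 81 (2019), 98--118.

\bibitem{GL} A.~Gir\~ao and S.~Letzter, Immersion of complete digraphs in Eulerian digraphs, \emph{Israel J. Math.} 260 (2024), 401--425.

\bibitem{HMSSY} H.~Huang, J.~Ma, A.~Shapira, B.~Sudakov and R.~Yuster, Large feedback arc sets, high minimum degree subgraphs, and long cycles in Eulerian digraphs, \emph{Combin. Probab. Comput.} 22 (2013), 859--873.

\bibitem{LM} F.~Lescure and H.~Meyniel, On a problem upon configurations contained in graphs with given chromatic number, \emph{Ann. Discrete Math.} 41 (1989), 325--331.

\bibitem{MS} T.~M\'esz\'aros and R.~Steiner, Complete directed minors and chromatic number, \emph{J. Graph Theory} 101 (2022), 623--632.

\bibitem{NL} V.~Neumann-Lara, The dichromatic number of a digraph, \emph{J. Combin. Theory Ser. B} 33 (1982), 265--270.

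\bibitem{Sh} Y.~Shiloach, Edge-disjoint branching in directed multigraphs, \emph{Inform. Process. Lett.} 8 (1979), 24--27.

\end{thebibliography}

\end{document}
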